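# Irreducibility of spaces of parabolic reductions via ruled surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holla proved that the parabolic reductions of a principal bundle on a curve, of a fixed sufficiently positive type, form an irreducible and generically smooth scheme. His proof rests on Harder's theory of Eisenstein series. We give a short geometric proof, for every reductive group and in every characteristic, based on Riemann–Roch for rank two bundles. For Borel reductions it gives the explicit threshold $4g$, independent of the bundle and of the group.

## 1. Introduction

Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$ of any characteristic. Let $G$ be a connected reductive group, with a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$. Let $\Delta$ be the set of simple roots, and let $E$ be a principal $G$-bundle on $C$.

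For a character $\psi$ of $P$, let $\mathcal L_\psi$ be the line bundle on $E/P$ associated with $-\psi$. The *type* of a map $f$ from a projective curve to $E/P$ is the linear form $\psi\mapsto\deg f^*\mathcal L_\psi$. This is the negative of the "numerical type" of [Ho]. For $P=B$, types are cocharacters of $T$. Write $\mathcal T_f$ for the pullback by $f$ of the relative tangent bundle of $E/P\to C$.

Let $\mathrm{Sec}^\mu(E/P)$ be the quasi-projective scheme of sections $\sigma$ of $E/P\to C$ of type $\mu$, and put
$$d(\mu)=\deg\mathcal T_\sigma,\qquad \chi_\mu=\chi(\mathcal T_\sigma)=d(\mu)+(1-g)\dim G/P .$$
As in [Ho], $\mu$ *satisfies $(*)$ for $N$* if $\langle\psi,\mu\rangle\ge N$ for every nontrivial character $\psi$ of $P$ that is a nonnegative combination of simple roots.

**Theorem A.** *If $\langle\alpha,\nu\rangle\ge 4g$ for all $\alpha\in\Delta$, then $\mathrm{Sec}^\nu(E/B)$ is either empty, or smooth and irreducible of dimension $\chi_\nu$.*

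**Theorem B.** *There is a constant $c$, depending only on the root system, with the following property. Put $h=h^1(C,\operatorname{ad}E)$. If $\mu$ satisfies $(*)$ for $N=c(g+h+1)$, then $\mathrm{Sec}^\mu(E/P)$ is either empty, or irreducible and generically smooth of dimension $\chi_\mu$.*

### Previous results

Holla's main theorem [Ho, Theorem 5.13, Remark 5.14] is Theorem B with an unspecified $N$ depending on $E$. Harder [Ha2] had proved the Borel case over finite fields.

Holla's proof is the only one I know in this generality. For $P=B$ it uses the rationality, functional equation and residue of Harder's Eisenstein series, the Lang–Weil estimates, and a spreading-out argument. The passage to general $P$ uses a dimension bound for spaces of stable maps, Harder–Narasimhan reductions, a boundedness theorem, and the Drinfeld–Simpson theorem.

Geometric proofs were known in special cases:

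- Grassmann bundles (Popa–Roth [PR]);
- Lagrangian Grassmann bundles (Cheong–Choe–Hitching [CCH]);
- two-step flag bundles in certain ranges of degrees (Rasul–Sebastian [RS]);
- trivial bundles in genus zero [Th, KP, Pe], and in genus one for certain $G/P$ [PP].

De Jong–He–Starr [dJHS] and Zhu [Z] construct distinguished components, which absorb a sufficiently free section once enough vertical lines are attached to it. This does not by itself exclude other components.

### What is new

The proof is new, as are, to my knowledge, the uniform bound of Theorem A and the linear bound of Theorem B. It uses none of the ingredients of Holla's proof listed above, and no result of [Ho].

Two positive sections are easily made deformation equivalent by attaching rational curves. The new point is that on $E/B$ these curves can be *cancelled*, one simple coroot at a time. Each cancellation is a statement about ruled surfaces.

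The appendix, which is not needed for Theorems A and B, gives short proofs of the other two principal results of [Ho].

### Standard facts used

**(F1) Flag bundles.** The relative tangent bundle of $E/P\to C$ is a quotient of the pullback of $\operatorname{ad}E$. That of $E/B\to E/P$ is filtered by the $\mathcal L_\beta$, with $\beta$ running over the positive roots of the Levi subgroup of $P$.

For $\alpha\in\Delta$, the minimal parabolic $P_\alpha$ gives a $\mathbb P^1$-bundle $p_\alpha:E/B\to E/P_\alpha$. Its fibres, the *$\alpha$-lines*, have type $\alpha^\vee$. Every curve in a fibre of $E/B\to C$ has as its type a nonzero element of $\mathbb N\Delta^\vee$.

**(F2) Deformations of sections** [Ko, I.2, II.1]. Consider a smooth projective morphism to a family of projective nodal curves over a base $S$. Its scheme of sections is smooth over $S$ at each $\sigma$ with $H^1(\mathcal T_\sigma)=0$. If $S$ is smooth, each component through $\sigma$ has dimension between $\dim S+\chi(\mathcal T_\sigma)$ and $\dim S+h^0(\mathcal T_\sigma)$.

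**(F3) Nodal curves** [dJHS, AO]. Maps from projective nodal curves to a projective variety form an algebraic stack, locally of finite type. A family of stable maps over a dense open subset of a smooth curve extends over the whole curve after a finite base change.

**(F4) Steinberg's theorem** [St; BS, 8.6]. Torsors under a connected reductive group over $k(C)$ are trivial. Thus $E$ is generically trivial. Applied to the Levi quotient of $P$, this also shows that every section of $E/P$ lifts to $E/B$.

## 2. Ruled surfaces

**Lemma 1.** *Let $\Sigma$ be a $\mathbb P^1$-bundle over a smooth connected projective curve of genus $g$.*

*(a) $\Sigma$ has a section of self-intersection at most $2g$.*

*(b) If $\Sigma$ has a section of self-intersection $n$, it has one of self-intersection $n'$ whenever $n'\ge|n|+4g$ and $n'\equiv n \pmod 2$.*

*(c) For $n\ge4g-1$, the scheme of sections of self-intersection $n$ is irreducible or empty.*

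*Proof.* Write $\Sigma=\mathbb P(V)$. Sections are line subbundles $L\subset V$, and the self-intersection is $\deg V-2\deg L$.

(a) Choose a line bundle $L$ with $\deg V-2\deg L\in\{2g-1,2g\}$. Then $\chi(L^{-1}\otimes V)>0$. Saturate the image of a nonzero map $L\to V$.

(b) Choose $L$ with $\deg V-2\deg L=n'$. Then $L^{-1}\otimes V$ is an extension of line bundles of degrees $(n'\pm n)/2\ge2g$, so it is globally generated. Since it has rank two on a curve, it has a nowhere vanishing section.

(c) Let $\ell=(\deg V-n)/2$, which we may assume is an integer. Note that $n/2>2g-2$.

If $V$ is semistable, Serre duality gives $H^1(L^{-1}\otimes V)=0$ for all $L$ of degree $\ell$. The maps $L\to V$ therefore form a vector bundle over $\mathrm{Pic}^\ell$.

Otherwise there is a sequence $0\to M\to V\to M'\to0$ of bundles with $\deg M>\deg M'$. If $\ell=\deg M$, the only subbundle of degree $\ell$ is $M$. If not, each subbundle of degree $\ell$ is given by a lift to $V$ of an inclusion $L=M'(-D)\subset M'$, with $D$ effective. Since $\deg(L^{-1}\otimes M)>n/2>2g-2$, these lifts form an affine bundle over a symmetric power of the curve.

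In both families, the nowhere vanishing maps form an open subset of an irreducible variety, and this subset surjects onto the scheme of sections. ∎

We apply the lemma as follows. Let $u:D\to E/B$ be a map from a smooth connected projective curve. The maps $u'$ with $p_\alpha u'=p_\alpha u$ are the sections of the ruled surface $D\times_{E/P_\alpha}E/B$. Their types differ by integer multiples of $\alpha^\vee$, and a section of type $\nu$ has self-intersection $\langle\alpha,\nu\rangle$.

## 3. Broken sections

Let $Y=E/Q$ for a parabolic $Q\supset B$. A *broken section* of $Y$ is a map $f:C'\to Y$ from a connected projective nodal curve of arithmetic genus $g$, such that $C'\to C$ has degree one. No stability is required. Thus $C'$ is $C$ with trees of $\mathbb P^1$'s attached, and each tree maps into a fibre of $Y\to C$.

We call the section $\sigma=f|_C$ the *handle* of $f$, and the other components *vertical*. We call $f$ *free* if $H^1(C,\mathcal T_\sigma)=0$. Let $\mathcal M(Y)$ be the stack of broken sections. It contains $\mathrm{Sec}(Y)$ as an open substack.

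The following lemma is standard. We include the proof.

**Lemma 2.** *The free locus of $\mathcal M(Y)$ is open and smooth, and sections are dense in it. Attaching to $f$ a $\mathbb P^1$ on which the map is constant gives a specialization of $f$.*

*Proof.* For the last assertion, blow up $C'\times\mathbb A^1$ at $(x,0)$, where $x$ is the smooth point of attachment.

First let $Y=C$. By the last assertion, the identity map is dense in $\mathcal M(C)$. The obstructions to deforming $f:C'\to C$ lie in the cokernel of
$$\mathrm{Ext}^1(\Omega_{C'},\mathcal O_{C'})\longrightarrow H^1(C',f^*T_C)=H^1(C,T_C).$$
This cokernel is zero, because every first-order deformation of $C$ extends to $C'$ by keeping the trees attached. So $\mathcal M(C)$ is smooth.

For general $Y$, the bundle $\mathcal T_f$ is globally generated on each vertical component $R$, so $H^1(R,\mathcal T_f|_R(-1))=0$. Removing end components one at a time gives $H^1(C',\mathcal T_f)=H^1(C,\mathcal T_\sigma)$. Hence freeness is open, and by (F2) the map $\mathcal M(Y)\to\mathcal M(C)$ is smooth on the free locus. Smoothness and density follow. ∎

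For free broken sections, write $f\sim f'$ if they lie in the same connected component of the free locus. We use the following consequences without further comment.

- Equivalent broken sections have the same type, and each class contains a section.
- Two free sections are equivalent if and only if they lie on the same irreducible component of $\mathrm{Sec}(Y)$.
- Attaching a constant $\mathbb P^1$ does not change the class.
- A projection $p:E/Q\to E/Q'$ preserves freeness, since $\mathcal T_{p\sigma}$ is a quotient of $\mathcal T_\sigma$. It therefore preserves equivalence.

The next lemma follows an idea of [dJHS].

**Lemma 3.** *Any two free sections $\sigma_0,\sigma_1$ of $E/B$ are the handles of equivalent broken sections. In particular, their types differ by an element of $\mathbb Z\Delta^\vee$.*

*Proof.* Trivialize $E$ over $K=k(C)$, so that $\sigma_0,\sigma_1$ become $K$-points of $G/B$. A general translate of the big cell contains both. In this affine space, the line $(1-s)\sigma_0+s\sigma_1$ defines a rational map $C\times\mathbb A^1\dashrightarrow E/B$ over $C$.

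This map is defined outside finitely many points, so it gives a family of sections over a dense open subset of $\mathbb A^1$. By (F3), the family extends to a family of broken sections over an irreducible finite cover of $\mathbb A^1$.

For $i=0,1$, a member over $s=i$ has handle $\sigma_i$, because the rational map is defined and equal to $\sigma_i$ at the generic point of $C\times\{i\}$. These two members are free and lie in one irreducible family, so they are equivalent. ∎

## 4. Proof of Theorem A

In the next two lemmas, fix $\alpha\in\Delta$ and put $p=p_\alpha$. The first says that a sufficiently positive class is determined by its image under $p$. The second says that $\alpha^\vee$ can be removed from the vertical part without changing that image.

**Lemma 4.** *Let $f_0,f_1$ be free broken sections of $E/B$ of the same type $\lambda$, with $\langle\alpha,\lambda\rangle\ge4g-1$. If $pf_0\sim pf_1$, then $f_0\sim f_1$.*

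*Proof.* We may assume that $f_0$ and $f_1$ are sections. The map
$$q:\mathrm{Sec}^\lambda(E/B)\to\mathrm{Sec}(E/P_\alpha)$$
is smooth by (F2), since $\langle\alpha,\lambda\rangle>2g-2$. Its nonempty fibres are irreducible by Lemma 1(c).

The free sections equivalent to $pf_0$ form an irreducible open set $U$. Since $q$ is open with irreducible fibres, $q^{-1}(U)$ is irreducible. It contains $f_0$ and $f_1$. ∎

**Lemma 5.** *Let $f$ be a free broken section of $E/B$ whose vertical components have total type $\delta$, with $\langle\alpha,\delta\rangle>0$. Then there is a broken section $f'$ with the same handle, with vertical type $\delta-\alpha^\vee$, and with $pf'\sim pf$.*

*Proof.* Some vertical component $R$ has $\deg f^*\mathcal L_\alpha|_R>0$. By Lemma 1(a) in genus zero, $pf|_R$ has another lift $u:R\to E/B$ with $\deg u^*\mathcal L_\alpha\le0$. The type of $u$ is that of $f|_R$ minus $m\alpha^\vee$, for some integer $m\ge1$.

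Replace $f|_R$ by $u$. The maps on the components may no longer agree at the nodes, and we repair this by translations. Identify the fibre of $E/B$ containing $f(R)$ with $G/B$. Order the components $R_1,\dots,R_r$ of the tree containing $R$ so that each is attached to the handle or to an earlier one. Successively translate the map on $R_j$ by an element $a_j\in G$ so that it matches at that node. This gives a broken section $f''$ with the same handle and with vertical type $\delta-m\alpha^\vee$.

Now $pf''$ is obtained from $pf$ just by translating the maps $pf|_{R_j}$ by the $a_j$. Let $\Gamma\subset G^r$ be the set of all tuples for which the translates of these maps agree at the nodes, with each other and with the handle of $pf$. Given its first $j-1$ entries, the $j$-th entry ranges over a coset of a conjugate of $P_\alpha$. So $\Gamma$ is a tower of torsors under smooth connected groups, and is irreducible. It parametrizes free broken sections including $pf$ and $pf''$. Hence $pf''\sim pf$.

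Finally, attach $m-1$ $\alpha$-lines at new points of the handle of $f''$ to obtain $f'$. They are contracted by $p$, so $pf'\sim pf''$. ∎

**Proof of Theorem A.** For a section $\sigma$ of type $\nu$, the bundle $\mathcal T_\sigma$ is filtered by line bundles of degree at least $4g$. So $\sigma$ is free, and $\mathrm{Sec}^\nu(E/B)$ is smooth of dimension $\chi_\nu$.

Let $\sigma_0,\sigma_1$ be two such sections. By Lemma 3 they are the handles of broken sections $f_0\sim f_1$, of a common type $\nu+\delta$ with $\delta=\sum k_\alpha\alpha^\vee$ and $k_\alpha\in\mathbb N$. Choose $f_0,f_1$ with $\sum k_\alpha$ minimal.

Suppose $\delta\ne0$. For a Weyl-invariant inner product we have $\sum k_\alpha(\alpha^\vee,\delta)=(\delta,\delta)>0$. So some simple root $\alpha$ has $\langle\alpha,\delta\rangle\ge1$. (This way of choosing $\alpha$ goes back to Ramanathan [Ra, Lemma 7.4.1].)

Lemma 5 gives broken sections $f_i'$ with handles $\sigma_i$ and type $\nu+\delta-\alpha^\vee$, such that
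$$p_\alpha f_0'\sim p_\alpha f_0\sim p_\alpha f_1\sim p_\alpha f_1'.$$
Since $\langle\alpha,\nu+\delta-\alpha^\vee\rangle\ge4g+1-2$, Lemma 4 gives $f_0'\sim f_1'$. This contradicts minimality.

Hence $\delta=0$. All vertical components are then constant, and $\sigma_0\sim f_0\sim f_1\sim\sigma_1$. ∎

## 5. Proof of Theorem B

Let $I\subset\Delta$, $\Phi_I^+$ and $W_I$ be the simple roots, positive roots and Weyl group of the Levi subgroup of $P$. Let $p:E/B\to E/P$ be the projection.

Call a number *bounded* if its absolute value is at most $c'(g+h+1)$, where $c'$ depends only on the root system, and not on $\mu$ or $N$. Call a cocharacter $\nu$ *$I$-bounded* if $\langle\alpha,\nu\rangle$ is bounded for all $\alpha\in I$.

Condition $(*)$ enters only through the following observation.

> (†) If $\nu$ is $I$-bounded and restricts to $\mu$, and $c$ is large enough in terms of the constant $c'$ in that bound, then $\langle\beta,\nu\rangle\ge4g$ for all $\beta\in\Delta\setminus I$.

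Indeed, the sum of the roots in $\beta+\mathbb ZI$ is $W_I$-invariant, so it is a character of $P$. It has the form $m\beta+\sum_{\alpha\in I}m_\alpha\alpha$ with $m\ge1$ and $m_\alpha\ge0$. Thus $m\langle\beta,\nu\rangle\ge N-\sum m_\alpha\langle\alpha,\nu\rangle$, which proves (†). We take $c$ large enough for the two uses of (†) below.

**Step 1. Every irreducible component $X$ of $\mathrm{Sec}^\mu(E/P)$ contains a section with a lift to $E/B$ of $I$-bounded type.**

We combine minimal lifts, as in Harder's reduction theory [Ha1], with a dimension comparison modelled on [Ho, Proposition 5.11].

For every section $\tau$ of $E/B$, the bundle $\mathcal T_\tau$ is a quotient of $\operatorname{ad}E$. Hence
$$h^1(\mathcal T_\tau)\le h. \tag{1}$$
If $\tau$ has type $\nu$ and $p\tau$ has type $\mu$, then $\chi(\mathcal T_\tau)=\chi_\mu+e(\nu)$, where
$$e(\nu)=\sum_{\beta\in\Phi_I^+}\bigl(\langle\beta,\nu\rangle+1-g\bigr).$$
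Up to a bounded constant, $e(\nu)$ is a combination of the numbers $\langle\alpha,\nu\rangle$, $\alpha\in I$, with positive coefficients. Also $e(\nu+\alpha^\vee)=e(\nu)+2$ for $\alpha\in I$.

By (1), $e(\nu)\ge-h-\chi_\mu$. So by (F4), each $\sigma\in X$ has a lift for which $e(\nu)$ is minimal. By Lemma 1(a), this lift satisfies
$$\langle\alpha,\nu\rangle\le2g\quad\text{for all }\alpha\in I. \tag{2}$$
The numbers in (2), together with $\mu$, determine $\nu$. Hence (2) and the lower bound on $e$ leave finitely many possible $\nu$.

For one of them, the image of $\mathrm{Sec}^\nu(E/B)$ contains a dense subset of $X$. By (F2) and (1),
$$\chi_\mu\le\dim X\le\dim\mathrm{Sec}^\nu(E/B)\le\chi_\mu+e(\nu)+h .$$
Thus $e(\nu)\ge-h$. Together with (2), this shows that $\nu$ is $I$-bounded.

**Step 2. The lift can be chosen of $I$-bounded type $\nu$ with $\langle\alpha,\nu\rangle\ge4g$ for all $\alpha\in\Delta$.**

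Choose a rational cocharacter $\zeta$ with $\langle\alpha,\zeta\rangle=6g$ for all $\alpha\in I$. Suppose that $n=\langle\alpha,\nu\rangle<4g$ for some $\alpha\in I$. Then $12g-n\ge|n|+4g$. So Lemma 1(b) gives another lift of the same section, of type
$$\nu+(6g-n)\alpha^\vee=\zeta+s_\alpha(\nu-\zeta).$$

Each such move increases $e$ and stays in the finite set $\zeta+W_I(\nu-\zeta)$, all of whose members are $I$-bounded. After finitely many moves, $\langle\alpha,\nu\rangle\ge4g$ for all $\alpha\in I$. The other simple roots are covered by (†).

This lift is free, so its image in $X$ is free. Therefore $\mathrm{Sec}^\mu(E/P)$ is generically smooth of dimension $\chi_\mu$ along every component.

**Step 3. There is at most one component.**

Let $X_0,X_1$ be components. Take $\sigma_i\in X_i$ with lifts $\tau_i$ of types $\nu_i$ as in Step 2. By Lemma 3, $\nu_0-\nu_1\in\mathbb Z\Delta^\vee$. This difference vanishes on the characters of $P$, so it lies in $\mathbb ZI^\vee$. Its coefficients are bounded, because the Cartan matrix of $I$ is invertible.

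Let $\eta=\sum_{\beta\in\Phi_I^+}\beta^\vee$. Its coefficients on $I^\vee$ are positive, and $\langle\alpha,\eta\rangle=2$ for $\alpha\in I$. So for a bounded integer $t\ge0$, the type $\nu=\nu_0+t\eta$ lies in both $\nu_0+\mathbb NI^\vee$ and $\nu_1+\mathbb NI^\vee$. It is $I$-bounded and restricts to $\mu$, and $\langle\alpha,\nu\rangle\ge4g$ for $\alpha\in I$. By (†), it satisfies the hypothesis of Theorem A.

Attach $\alpha$-lines, with $\alpha\in I$, to $\tau_i$ to obtain a free broken section $f_i$ of type $\nu$. Each $f_i$ is equivalent to a section, so Theorem A gives $f_0\sim f_1$. Since $p$ contracts the attached lines,
$$\sigma_0\sim pf_0\sim pf_1\sim\sigma_1 .$$
The $\sigma_i$ are smooth points of $\mathrm{Sec}^\mu(E/P)$, so $X_0=X_1$. ∎

**Remark.** For general $P$, the threshold must depend on $E$. Let $g\ge1$ and $V=M\oplus A\oplus A'$, where $A\not\cong A'$ are line bundles of degree $0$ and $M$ is a line bundle of degree $m>0$. Every line subbundle of $V$ of degree $0$ is isomorphic to $A$ or to $A'$. The corresponding scheme of sections of $\mathbb P(V)$ is therefore disconnected, although its type satisfies $(*)$ for $N=m$.

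## Appendix. The dimension bound and generic bundles

The arguments here are shortened forms of those in [PR] and [Ho].

Put $n=\dim G/P$, and let $\overline M{}^\mu\subset\mathcal M(E/P)$ be the proper substack of stable maps of type $\mu$. Write $\mu'\le\mu$ if $\mu-\mu'$ is nonnegative on dominant characters of $P$. The function $d$ is strictly increasing for this order. It is bounded below on types of sections, since $h^1(\mathcal T_\sigma)\le h$ as in (1).

**Proposition** ([Ho, Theorems 4.10 and 6.2]).

*(a) For each component $X$ of $\overline M{}^\mu$ there is a type $\gamma\le\mu$, minimal among types of sections, with $\dim X\le n+d(\mu)-d(\gamma)$.*

*(b) Each connected component of the stack $\mathrm{Bun}_G$ contains a nonempty open set of bundles for which, for every $P$, every nonempty $\overline M{}^\mu$ has dimension $\chi_\mu$.*

*Proof.* Build a broken section from its handle one component at a time. A vertical component $R$ contributes one parameter for its point of attachment, $h^0(\mathcal T_f|_R(-1))=\deg\mathcal T_f|_R$ for the map, and $-2$ for reparametrization. So the stable maps with handle of type $\mu'$ and $r$ vertical components form a locus of dimension at most
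$$\dim\mathrm{Sec}^{\mu'}(E/P)+d(\mu)-d(\mu')-r .$$

Singular curves form a Cartier divisor in the stack of nodal curves. So if $X$ contains a map with singular source, such maps form a locus of dimension at least $\dim X-1$. In that case $\dim X-d(\mu)\le\dim\mathrm{Sec}^{\mu'}(E/P)-d(\mu')$ for some $\mu'<\mu$. By induction on $d$, there is always a type $\mu_0\le\mu$ and a *complete* component $X_0$ of $\mathrm{Sec}^{\mu_0}(E/P)$ with
$$\dim X-d(\mu)\le\dim X_0-d(\mu_0). \tag{3}$$
By the rigidity lemma, evaluation at a point of $C$ is finite on $X_0$. Hence $\dim X_0\le n$. Any minimal $\gamma\le\mu_0$ now gives (a).

For (b), note that $\chi_{\mu_0}\le\dim X_0\le n$, so $d(\mu_0)\le gn$. Restrict to a nonempty quasi-compact open subset of the given component of $\mathrm{Bun}_G$, on which $h$ has a uniform bound. Only finitely many $\mu_0$ then occur. Indeed, $d(\mu_0)$ is a positive combination of the analogous degrees for the maximal parabolics containing $P$; these are uniformly bounded below, and they determine $\mu_0$ on the given component.

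By Riemann–Roch, the stack of $P$-bundles of type $\mu_0$ has dimension $\dim\mathrm{Bun}_G+\chi_{\mu_0}$. Its fibre over $E$ is $\mathrm{Sec}^{\mu_0}(E/P)$. So for general $E$ we have $\dim X_0\le\chi_{\mu_0}$ for all the finitely many pairs $(P,\mu_0)$. Then (3) gives $\dim X\le\chi_\mu$. The opposite inequality follows from (F2), since $\mathcal M(C)$ is smooth of dimension zero. ∎
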